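\documentclass[11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=2.4cm, right=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\providecommand{\ZZ}{\mathbb{Z}}
\providecommand{\RR}{\mathbb{R}}

\begin{document}
\title[Shortest paths in one-counter nets]{Shortest paths in one-counter nets:\\ the rational index of the Dyck language is asymptotic to $n^2/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a directed graph on $n$ vertices whose edges increase a counter by one, decrease it by one, or leave it unchanged. We prove that if two vertices are joined by a walk along which the counter starts at zero, stays non-negative and ends at zero, then they are joined by such a walk of length at most $n^2/2+O(n^{5/3}\log n)$. The constant $1/2$ is best possible. This determines asymptotically the rational index of the Dyck language on one pair of parentheses, whose order of magnitude was found by Del\'eage and Pierre in 1986.
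\end{abstract}

\subjclass[2020]{Primary: 68Q45; Secondary: 05C38, 11B75, 11D04}
\keywords{One-counter net, Dyck language, rational index, shortest path, zero-sum sequence}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite directed graph, with loops and multiple edges allowed, in which each edge has a {\em weight} in $\{-1,0,1\}$. Such a graph is a {\em one-counter net}, or simply a {\em net}, and its vertices are called {\em states}. The {\em length} $|\pi|$ of a walk $\pi$ is its number of edges, and its weight $w(\pi)$ is the sum of their weights. We call $\pi$ a {\em Dyck walk} if $w(\pi)=0$ and no prefix of $\pi$ has negative weight.

We define $\lambda(n)$ as the least integer such that, in every net with at most $n$ states, whenever there is a Dyck walk from a state $p$ to a state $q$, there is one of length at most $\lambda(n)$. We define $\rho(n)$ in the same way, but with weights restricted to $\pm1$, so that $\rho(n)\leq\lambda(n)$. Read $1$ as an opening parenthesis and $-1$ as a closing one. Then $\rho(n)$ is the worst-case length of the shortest well-bracketed word accepted by a non-deterministic automaton with $n$ states. In other words, $\rho$ is the {\em rational index} of the Dyck language on one pair of parentheses.

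The rational index was introduced by Boasson, Courcelle and Nivat \cite{BCN} as a measure of the complexity of a language. The usual pumping argument gives a cubic bound for $\rho(n)$, and Del\'eage and Pierre \cite{DP} proved that the true order is quadratic. The question came back in the verification of systems with one counter, where it governs the size of a witness of reachability. There, Chistikov, Czerwi\'nski, Hofman, Pilipczuk and Wehar \cite{CCHPW} proved the bound $14n^2$, even for systems which may test whether the counter is zero. From below, two cycles of coprime lengths give about $n^2/2$. To our knowledge, the gap between the constants has not been closed since \cite{DP}, which leaves the following problem.

\begin{problem}
\label{prob}
Do $\rho(n)/n^2$ and $\lambda(n)/n^2$ converge and, if so, what are their limits?
\end{problem}

Our main result solves Problem \ref{prob}.

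\begin{theorem}
\label{main}
For $n\geq3$, one has
$$
\frac{n^2}{2}-n\ \leq\ \rho(n)\ \leq\ \lambda(n)\ \leq\ \frac{n^2}{2}+O(n^{5/3}\log n).
$$
\end{theorem}

All implied constants in this paper are absolute. We do not claim that the error term is optimal, and the theorem does not cover systems with zero tests. The new part of the statement is the inequality
\begin{equation}
\label{ub}
\lambda(n)\leq \frac{n^2}{2}+O(n^{5/3}\log n).
\end{equation}
The lower bound comes from the standard example (compare \cite{CCHPW}), which we recall.

\begin{lemma}
\label{lower}
For $n\geq3$, one has $\rho(n)\geq n^2/2-n$.
\end{lemma}

\begin{proof}
Let $a=\lfloor (n-1)/2\rfloor$ and $b=a+1$. Take a cycle of $a$ edges of weight $1$ through $p$, and a disjoint cycle of $b$ edges of weight $-1$ through $q$. Add an edge of weight $-1$ from $p$ to the successor of $q$. In a Dyck walk from $p$ to $q$, the common number of edges of each sign is a positive multiple of both $a$ and $b$. The shortest one thus has length $2ab\geq n(n-2)/2$.
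\end{proof}

In this example the weights of the cycles travelled form a minimal zero-sum sequence of integers. By Lambert's theorem \cite{L}, such a sequence with terms between $-n$ and $n$ has at most $2n$ terms. As a cycle has length at most $n$, this suggests a bound of $2n^2$. To reach \eqref{ub}, we must take into account that long cycles share states. We must also control the cost of keeping the counter non-negative, which is itself quadratic when only cycles of small weight are available.

Here is the plan of the paper. In Section \ref{seccycles}, we deal with the first point by means of a determinant inequality and of the following theorem of Veselov \cite{V}, which settled a conjecture of Borosh and Treybig \cite{BT}.

\begin{theorem}
\label{veselov}
Let $A$ be an integer matrix with linearly independent rows and let $v$ be an integer vector. If $Ay=v$ has a solution in non-negative integers, then it has one whose entries do not exceed the largest absolute value of a maximal minor of the augmented matrix $(A\,|\,v)$.
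\end{theorem}

In Section \ref{secwalks}, we deal with the second point (Lemma \ref{onecycle}) and put Dyck walks into a normal form built on one positive and one negative cycle. A normal form of this kind is also the basis of \cite{CCHPW}. Section \ref{seccases} proves \eqref{ub} in four cases, which are put together in Section \ref{secend}. Theorem \ref{veselov} is the only result we use without proof.

\section{Two lemmas on cycles}
\label{seccycles}

A {\em cycle} is a non-empty closed walk which repeats no state, except that it ends where it starts. It is {\em positive} or {\em negative} according to the sign of its weight. To an edge $e$ we attach the vector $u(e)=(w(e),1)$, of maximum norm $1$.

\begin{lemma}
\label{det}
Let $u_1,u_2,u_3\in\RR^2$ satisfy $\|u_1\|_\infty+\|u_2\|_\infty+\|u_3\|_\infty\leq E$. Then
$$
|\det(u_1+u_3,u_2+u_3)|\leq E^2/2.
$$
In particular, if two cycles $C$ and $C'$, of weights $a>0$ and $-b<0$, together use at most $E$ distinct edges, then
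\begin{equation}
\label{pair}
a|C'|+b|C|\leq E^2/2.
\end{equation}
\end{lemma}

\begin{proof}
Up to sign, the determinant is twice the area of the triangle with vertices $u_1,u_2,-u_3$. The map $(s,t)\mapsto((s+t)/2,(s-t)/2)$ halves areas and turns the maximum norm into the $\ell_1$ norm. The image of the triangle therefore lies in a rectangle whose sides $X,Y$ satisfy $X+Y\leq E$. Its area is at most $XY/2\leq E^2/8$, which proves the first claim.

For the second one, let $u_1,u_2,u_3$ be the sums of $u(e)$ over the edges lying in $C$ only, in $C'$ only, and in both cycles.
\end{proof}

Two cycles may well use $2n$ distinct edges, so that \eqref{pair} is not always enough. The next lemma needs no hypothesis on the way the cycles meet.

\begin{lemma}
\label{circulation}
In a net with $m$ states, consider a family of cycles containing a positive and a negative one, and let $g$ be the greatest common divisor of their weights. Let $W$ be a multiple of $g$ with $|W|\leq m/2$. Then there is a collection of cycles, with repetitions allowed and using only edges of the given family, of total weight $W$ and total length at most $(m+1)^2/2$.
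\end{lemma}

\begin{proof}
Let $H$ be the union of the given cycles. Introduce an unknown $y_e$ for each edge of $H$, and one more unknown $z$. Impose conservation of the flow $y$ at every state of $H$, except for one state in each connected component. This gives $\nu\leq m-1$ independent equations, which imply the omitted ones. Add the equations
$$
\sum_e w(e)y_e=W,\qquad \sum_e y_e-z=0.
$$
The $\nu+2$ rows are independent, since $H$ contains a cycle of non-zero weight. There is a solution in non-negative integers, because integers of both signs with greatest common divisor $g$ generate $g\ZZ$ as a monoid. Conversely, any such solution decomposes into cycles of total weight $W$ and total length $z$. By Theorem \ref{veselov}, it is enough to bound the maximal minors of the augmented matrix by $(m+1)^2/2$.

The columns of a non-zero maximal minor consist of the $\nu$ edges of a spanning forest $F$ of $H$ (orientations being ignored) and of two other columns. The columns of $F$ have determinant $\pm1$ on the first $\nu$ rows. If one of the two other columns is an edge $e$, we clear its first $\nu$ entries by adding or subtracting columns of $F$. Its last two entries become a signed sum $U_e$ of the vectors $u(f)$, taken over the circuit which $e$ closes in $F$. The minor is thus, up to sign, the determinant of two vectors taken among $(0,-1)$, $(W,0)$ and the $U_e$.

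Since $\|U_e\|_\infty\leq m$, a determinant involving $(0,-1)$ or $(W,0)$ is at most $\max(m,m^2/2)$ in absolute value. The circuits closed by two edges $e$ and $e'$ have at most $\nu+2\leq m+1$ edges in all. Their common edges, if any, form a path of $F$, on which the signs agree after changing $U_{e'}$ into $-U_{e'}$ if necessary. Lemma \ref{det} then gives $|\det(U_e,U_{e'})|\leq(m+1)^2/2$.
\end{proof}

\section{Rearranging Dyck walks}
\label{secwalks}

From now on, we fix a net with at most $n$ states, and two states $p$ and $q$ such that there is a Dyck walk from $p$ to $q$. We denote by $L$ the least length of such a walk.

We write $\pi[i,j]$ for the {\em factor} of a walk $\pi$ between times $i$ and $j$, and call $w(\pi[0,t])$ the {\em height} at time $t$. A walk is {\em safe} if all its prefixes have weight $\geq0$, and {\em co-safe} if all its suffixes have weight $\leq 0$. A safe walk followed by a co-safe one is a Dyck walk as soon as the total weight is zero. Reversing all edges and changing the signs of all weights preserves Dyck walks. It exchanges safe and co-safe walks, as well as positive and negative cycles. We refer to this symmetry as {\em duality}.

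We shall use two elementary remarks.

\smallskip
(R1) If a walk has no closed factor of positive weight, then all its heights are less than $n$. Indeed, the states at which it first reaches the heights $0,1,2,\dots$ are distinct.

(R2) Let $d\geq1$. From any walk, one can delete non-overlapping closed factors of weight divisible by $d$ so that fewer than $dn$ edges remain. Indeed, label each time by its state and by its height modulo $d$. Starting from time $0$, jump to the last time carrying the same label, follow one edge, and repeat. No label is used twice.

\subsection{Walks with one repeated cycle}

A positive cycle becomes safe when it is started at one of its lowest points. Let $\sigma$ be a safe cycle of weight $a>0$ and length $\ell$, starting at $x$. For a state $z$ of $\sigma$, let $\varphi(z)$ be the weight of the part of $\sigma$ going from $x$ to $z$, with $\varphi(x)=0$. A prefix of $\sigma$ of length $j$ has weight at most $\min(j,a+\ell-j)$, whence
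$$
0\leq\varphi(z)\leq h,\qquad\text{where } h=\frac{\ell+a}{2}.
$$
The {\em arc} from $z$ to $z'$ is the walk of length less than $\ell$ which follows $\sigma$ from $z$ to $z'$. Its weight is
\begin{equation}
\label{arc}
\varphi(z')-\varphi(z)\qquad\text{or}\qquad\varphi(z')-\varphi(z)+a,
\end{equation}
and is therefore at most $h+a$ in absolute value.

\begin{lemma}
\label{onecycle}
Let $X\sigma^kY$ be a Dyck walk from $p$ to $q$, where $\sigma$ is a cycle of weight $\pm a$, with $a\geq1$. Then
$$
L\leq \frac{n^2}{2}+|X|+|Y|+5an.
$$
\end{lemma}

\begin{proof}
By duality we may assume that $\sigma$ is positive. The case $k=0$ is trivial. Sharing one copy of $\sigma$ between $X$ and $Y$, at a cost of at most $n$, we may assume that $\sigma$ is safe. Put $c=ka$, and assume again that $c>0$. For $0\leq i\leq c$, let $z_i$ be the state reached by the shortest prefix of $Y$ of weight $i-c$. Thus $z_c=x$ and $Y$ begins with $Y_cY_{c-1}\cdots Y_1$, where $Y_i$ is a co-safe walk of weight $-1$ from $z_i$ to $z_{i-1}$. The factor $\sigma^kY_c\cdots Y_1$ is a Dyck walk, and we shall replace it by another Dyck walk from $x$ to $z_0$.

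Give the index $i$ the label $(z_i,\ i\bmod a)$ if $z_i$ is not on $\sigma$, and the label $i-\varphi(z_i)\bmod a$ otherwise. There are at most $a(n-\ell)$ labels of the first kind and $a$ of the second kind. The label of $c$ is $0$.

We build, from right to left, a co-safe walk $Z$ from $z_i$ to $z_0$ such that $H=-w(Z)$ is congruent to $i$ modulo $a$. At the start, $i=0$ and $Z$ is empty. As long as $i<c$, we perform a round made of two steps.

\smallskip
1) If $H\geq h+a$, let $j$ be the largest index with the same label as $i$. If $z_i$ is on $\sigma$, put in front of $Z$ the arc from $z_j$ to $z_i$. Otherwise $z_j=z_i$, and we leave $Z$ unchanged. Replace $i$ by $j$. We call this step a {\em jump}. If $H<h+a$, the step is skipped.

2) If $i<c$, put $Y_{i+1}$ in front of $Z$ and replace $i$ by $i+1$.
\smallskip

A jump preserves the congruence, by \eqref{arc}. It keeps $Z$ co-safe, since every suffix of an arc has weight at most $h+a\leq H$. Distinct jumps use distinct labels, so the final walk satisfies $|Z|\leq|Y_c\cdots Y_1|+a\ell$.

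Consider the last round without a jump; there is one, since the first round has no jump. It ends with $H<h+a+1$. A later round increases $H$ by at most $1$ if its label is of the first kind, and by at most $h+1$ if its label is a non-zero residue. If its label is $0$, then $j=c$ and the arc is a prefix of $\sigma$, so that $H$ does not increase. The final value of $H$ thus satisfies
$$
H\leq h+a+1+a(n-\ell)+(a-1)(h+1)=a\Big(n-\frac{\ell}{2}+\frac a2+2\Big).
$$
It is a non-negative multiple of $a$, and $\sigma^{H/a}Z$ is a Dyck walk from $x$ to $z_0$. Since $\ell(n-\ell/2)\leq n^2/2$, its length is at most $n^2/2+|Y_c\cdots Y_1|+(3a/2+2)n$. The lemma follows.
\end{proof}

The term $n^2/2$ in this lemma cannot be lowered, even for $a=1$. Let $\sigma$ start at $q$ with $t+1$ edges of weight $1$, followed by $t$ edges of weight $-1$. Add an edge of weight $0$ from $q$ to the highest point of $\sigma$, and an edge of weight $1$ from a new state $p$ to $q$. This net has $2t+2$ states, and the shortest Dyck walk from $p$ to $q$ goes $t-1$ times round $\sigma$.

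\subsection{Walks with two repeated cycles}

A {\em scheme} is a quintuple $(\alpha,\sigma,\beta,\tau,\gamma)$ such that, for some states $x$ and $y$:

i) $\alpha$ is a safe walk from $p$ to $x$, $\beta$ is a walk from $x$ to $y$, and $\gamma$ is a co-safe walk from $y$ to $q$,

ii) $\sigma$ is a safe cycle at $x$ of weight $a>0$, and $\tau$ is a co-safe cycle at $y$ of weight $-b<0$,

iii) $d=\gcd(a,b)$ divides $w(\alpha\beta\gamma)$.
\smallskip

The letters $x,y,a,b,d$ will keep this meaning. Notice that $\beta$ may be replaced by any walk from $x$ to $y$ of the same weight modulo $d$. We cut $\beta$ at the first time it reaches its least height, and denote by $-D$ and $U$ the weights of the two parts, so that $D,U\geq0$.

\begin{lemma}
\label{pumping}
For every scheme, there are integers $k,l,\eta\geq0$ such that $\alpha\sigma^k\beta\tau^l\gamma$ is a Dyck walk,
\begin{equation}
\label{kl}
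ka\leq D+\eta,\qquad lb\leq U+\eta,\qquad \eta<\frac{ab}{d}+\max\big(w(\alpha),-w(\gamma)\big),
\end{equation}
and at least one of the inequalities $k<b/d$, $l<a/d$, $\eta<ab/d$ holds.
\end{lemma}

\begin{proof}
By iii), there are arbitrarily large $k$ and $l$ for which the walk has weight zero. Its least height along $\beta$ is then
$$
\eta=w(\alpha)+ka-D=-w(\gamma)+lb-U,
$$
and it is a Dyck walk if and only if $\eta\geq0$. Choose such a Dyck walk with $k$ minimal. One of the three stated inequalities holds, since otherwise we could decrease $k$ by $b/d$ and $l$ by $a/d$. In each case, \eqref{kl} follows from the two expressions of $\eta$.
\end{proof}

We now explain how schemes arise. Let $\pi$ be a Dyck walk from $p$ to $q$. A {\em pump} at time $t$ is a positive cycle $\sigma$ such that $\pi[0,t]\sigma$ is a safe walk. Dually, a {\em drain} at time $t$ is a negative cycle $\tau$ such that $\tau\pi[t,|\pi|]$ is a co-safe walk. The {\em erased cycles} of a walk are those obtained by reading it from left to right and erasing a cycle each time one is formed. If the walk is closed, their weights add up to its weight.

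\begin{lemma}
\label{pumps}
Let $\pi$ be a Dyck walk from $p$ to $q$.

i) If $\pi[i,j]$ has a positive erased cycle, then $\pi$ has a pump $\sigma$ at a time $t$ with $i\leq t\leq j-|\sigma|$.

ii) If $\pi$ has a pump $\sigma$ at time $t$ and a drain $\tau$ at time $t'\geq t$, then there is a scheme with $|\alpha|<t+|\sigma|$. If $\tau$ is co-safe, one can take $\gamma=\pi[t',|\pi|]$.
\end{lemma}

\begin{proof}
For i), let $\sigma$ be the first positive erased cycle, and $t$ the time at which its first edge starts. Each prefix of $\sigma$ is obtained from a prefix of $\pi[t,j]$ by erasing cycles of weight $\leq0$. Hence $\pi[0,t]\sigma$ is safe.

For ii), write $\sigma=\sigma_1\sigma_2$ and $\tau=\tau_1\tau_2$, where $\sigma_2$ is non-empty, $\sigma_2\sigma_1$ is safe and $\tau_2\tau_1$ is co-safe. If $\tau$ is co-safe, take $\tau_2$ empty. Put
$$
\alpha=\pi[0,t]\sigma_1,\qquad\beta=\sigma_2\pi[t,t']\tau_1,\qquad\gamma=\tau_2\pi[t',|\pi|].
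$$
Since $w(\alpha\beta\gamma)=w(\sigma)+w(\tau)$, these walks form a scheme with the cycles $\sigma_2\sigma_1$ and $\tau_2\tau_1$.
\end{proof}

A scheme is {\em minimal} if $|\alpha|+|\gamma|$ is as small as possible. By a {\em component}, we mean from now on a strongly connected component of the net.

\begin{lemma}
\label{minimal}
In a minimal scheme, $w(\alpha)<n$. The walk $\alpha$ visits each state at most $d$ times, and each state of the component of $x$ at most once. The dual statements hold for $\gamma$. In particular, $\eta<ab/d+n$ in Lemma \ref{pumping}.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ has a closed factor of positive weight. The Dyck walk given by Lemma \ref{pumping} has the drain $\tau$ at the time where $\gamma$ starts. Applying both parts of Lemma \ref{pumps} to it, we obtain a scheme with a shorter $\alpha$ and the same $\gamma$, a contradiction. Thus all closed factors of $\alpha$ have weight $\leq0$, and $w(\alpha)<n$ by (R1).

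It follows that $\alpha$ remains safe when a non-empty closed factor $F$ is deleted. By minimality, $d$ does not divide $w(F)$, so no state is visited more than $d$ times. Suppose finally that $F$ lies in the component of $x$. Let $P$ lead from $x$ to the start of $F$, and let $P'$ lead back. The closed walk $PFP'(PP')^{d-1}$ has weight $w(F)$ modulo $d$. Deleting $F$ from $\alpha$ and putting this walk in front of $\beta$ again contradicts minimality.
\end{proof}

\section{Proof of inequality \eqref{ub} in four cases}
\label{seccases}

In this section we put $K=n^{1/3}$. We also assume that the net consists of the states and edges of a single walk from $p$ to $q$. Its components then form a chain, with exactly one edge from each component to the next one and no other edge between components.

\subsection{The case where there is no scheme}

\begin{proposition}
\label{case0}
If there is no scheme, then $L\leq n^2/2+O(n^{5/3})$.
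\end{proposition}

\begin{proof}
Let $\pi$ be a Dyck walk from $p$ to $q$ of length $L$. It has no non-empty closed factor of weight zero. Let $t_1$ be the first time at which $\pi$ has a pump, or $t_1=L$ if there is none. Write $\pi=\pi_1\pi_2$ with $|\pi_1|=t_1$. By Lemma \ref{pumps}\,ii), there is no drain after time $t_1$. By Lemma \ref{pumps}\,i), no factor of $\pi_1$ has a positive erased cycle, and the dual statement holds for $\pi_2$. In particular, the non-empty closed factors of $\pi_1$ have negative weight, and its heights are less than $n$ by (R1).

Call a closed factor of $\pi_1$ {\em light} if its weight lies in $[-K,-1]$. A factor of $\pi_1$ containing no light closed factor visits each state at most $n/K+1$ times, and so has length $O(n^{5/3})$.

Suppose that $\pi_1$ has a light closed factor, and choose one which starts at the latest possible time $t$. Then $X'=\pi[t,t_1]$ has length $O(n^{5/3})$. The erased cycles of the chosen factor have weights $\leq0$ with sum at least $-K$. The first of them, say $\tau$, is a factor of $\pi_1$. It is therefore light and starts at time $t$. Let $-b$ be its weight. Applying (R2) modulo $b$ to $\pi[0,t]$, we delete only factors of negative weight. We obtain a safe walk $X$, of length less than $Kn$ and of weight $w(\pi[0,t])+lb$ for some $l\geq0$. The walk $X\tau^lX'$ has the same ends and the same weight as $\pi_1$. It is safe, because each new copy of $\tau$ starts higher than the original one. If $\pi_1$ has no light closed factor, we simply take $X$ empty, $l=0$ and $X'=\pi_1$.

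Treating $\pi_2$ dually, we obtain a Dyck walk
$$
X\tau^lX'Z'\sigma^kZ
$$
in which $X,X',Z',Z$ have length $O(n^{5/3})$ and the cycles $\sigma$ and $\tau$, if present, have weights $a$ and $-b$ with $1\leq a,b\leq K$. If $l\geq a$ and $k\geq b$, we delete the last $a$ copies of $\tau$ and the first $b$ copies of $\sigma$. This only raises the heights in between, so the result is still a Dyck walk. We may thus assume that $\min(k,l)\leq K$. The corresponding power has length at most $Kn$, and Lemma \ref{onecycle} applies to the other one, if it is present.
\end{proof}

\subsection{The case $\min(a,b)\leq K$}

\begin{proposition}
\label{case1}
If there is a minimal scheme with $\min(a,b)\leq K$, then $L\leq n^2/2+O(n^{5/3})$.
\end{proposition}

\begin{proof}
Here $d\leq K$, so that $|\alpha|,|\gamma|\leq Kn$ by Lemma \ref{minimal}.
\smallskip

\noindent\underline{Case a}: $\max(a,b)>K^2$. By duality we may assume that $a\leq K$ and $b>K^2$. By (R2) we may assume that $|\beta|\leq Kn$, whence $U\leq Kn$. Lemmas \ref{pumping} and \ref{minimal} give
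$$
l\leq\frac{Kn+ab+n}{b}\leq\frac{2n}{K}+K.
$$
Thus $\beta\tau^l\gamma$ has length $O(n^{5/3})$, and we conclude by applying Lemma \ref{onecycle} to $\sigma$.
\smallskip

\noindent\underline{Case b}: $a,b\leq K^2$. By duality we may assume that $\ell=|\sigma|\geq|\tau|$. We use the notation $\varphi$ and $h$ attached to $\sigma$.

We first shorten $\beta$. A time at which $\beta$ is at the state $z$ and at height $i$ receives the label $(z,\ i\bmod d)$ if $z$ is not on $\sigma$, and the label $i-\varphi(z)\bmod d$ otherwise. Starting from time $0$, jump to the last time with the same label, follow one edge, and repeat. The two ends of a jump are either equal or both on $\sigma$; in the latter case we join them by an arc. By \eqref{arc}, the weight does not change modulo $d$. The new walk, still called $\beta$, consists of at most $d(n-\ell+1)$ single edges and at most $d$ arcs, and so has length $O(Kn)$. It begins with one of these arcs, which is a possibly empty prefix of $\sigma$.

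Let us bound $D+U$. Each single edge contributes at most $1$, and each arc or part of an arc at most $h+a$. If $\beta$ is cut at time $0$, no arc is divided. Otherwise, the first arc, being safe, lies before the cut and contributes at most $0$, while at most one other arc is divided in two. In both situations,
\begin{equation}
\label{DU}
D+U\leq d(n-\ell+1+h+a)=d\Big(n-\frac\ell2+\frac{3a}{2}+1\Big).
\end{equation}

Now apply Lemma \ref{pumping}. If $k<b/d$ or $l<a/d$, then one of $\sigma^k$ and $\tau^l$ has length at most $K^2n$, and we apply Lemma \ref{onecycle} to the other one. Otherwise $\eta<ab/d$, and \eqref{kl} and \eqref{DU} give
$$
k|\sigma|+l|\tau|\leq\ell\Big(\frac{D+U}{d}+a+b\Big)\leq\ell\Big(n-\frac\ell2\Big)+O(K^2n)\leq\frac{n^2}{2}+O(n^{5/3}).
$$
Since $\alpha$, $\beta$ and $\gamma$ have length $O(Kn)$, the proof is complete.
\end{proof}

\subsection{The case $a,b>K$, with both cycles in one component}

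We start with some notation common to the last two cases. Fix a minimal scheme. Let $M$ be the part of the chain of components going from that of $x$ to that of $y$, and let $m$ be its number of states. Since $d\leq a\leq m$, Lemma \ref{minimal} gives $|\alpha|+|\gamma|\leq m(n-m)+2n$. Consequently,
\begin{equation}
\label{ends}
|\alpha|+|\gamma|+\frac{(m+1)^2}{2}\leq\frac{n^2}{2}+O(n).
\end{equation}

Let $g$ be the greatest common divisor of the weights of all cycles in $M$. It divides $d$. Two walks with the same ends inside one component of $M$ have the same weight modulo $g$, as one sees by closing them with a common walk. In view of the chain structure, the same is true of any two walks from $x$ to $y$. Hence
\begin{equation}
\label{cong}
w(\alpha R\gamma)\equiv0\pmod g\quad\text{for every walk $R$ from $x$ to $y$.}
\end{equation}
Finally, consider any family of cycles of $M$ whose weights, together with $d$, generate $g\ZZ$. We can select in it cycles $C_1,\dots,C_r$ with
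\begin{equation}
\label{few}
\gcd\big(d,w(C_1),\dots,w(C_r)\big)=g\qquad\text{and}\qquad r\leq\log_2n,
\end{equation}
since a cycle which changes the current greatest common divisor at least halves it.

\begin{proposition}
\label{case2}
If there is a minimal scheme with $a,b>K$ in which $x$ and $y$ lie in the same component, then $L\leq n^2/2+O(n^{5/3}\log n)$.
\end{proposition}

\begin{proof}
Choose cycles of $M$ satisfying \eqref{few}. Since $M$ is strongly connected, there are walks $R_1$ from $x$ to $y$ and $R_2$ from $y$ to $y$, of length $O(n\log n)$, each of which visits all the states of $\sigma,\tau,C_1,\dots,C_r$. Put $B=|R_1|+|R_2|+n$ and $l=\lceil3B/b\rceil$. Choose an integer $k$ such that
$$
W=w(\alpha R_1R_2\gamma)+ka-lb
$$
satisfies $|W|\leq a/2\leq m/2$. Lemma \ref{minimal} gives $|w(\alpha R_1R_2\gamma)|\leq B$. Hence $ka$ and $lb$ are both at least $B$ and are both $O(B)$, so that
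$$
k|\sigma|+l|\tau|=O(nB/K)=O(n^{5/3}\log n).
$$

By \eqref{cong}, $g$ divides $W$. Lemma \ref{circulation}, applied to $\sigma,\tau,C_1,\dots,C_r$, provides a collection of cycles of total weight $-W$ and total length at most $(m+1)^2/2$. Each of them meets both $R_1$ and $R_2$. Insert the negative ones into $R_2$ and the other ones into $R_1$, and call $R_1'$ and $R_2'$ the resulting walks. Every prefix of $R_1'$ has weight at least $-B$, and every suffix of $R_2'$ has weight at most $B$. Thus $\alpha\sigma^kR_1'$ is safe and $R_2'\tau^l\gamma$ is co-safe. Their concatenation has weight zero, so it is a Dyck walk. Its length is as claimed, by \eqref{ends}.
\end{proof}

\subsection{The case $a,b>K$, with the cycles in distinct components}

The preceding argument does not apply here, because a negative cycle given by Lemma \ref{circulation} could lie in an earlier component than the positive cycles meant to compensate for it. Instead, we compensate for each negative cycle with $\sigma$ and for each positive cycle with $\tau$.

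\begin{proposition}
\label{case3}
If there is a minimal scheme with $a,b>K$ in which $x$ and $y$ lie in distinct components, then $L\leq n^2/2+O(n^{5/3}\log n)$.
\end{proposition}

\begin{proof}
Call a cycle $C$ of $M$ {\em tame} if each of the unions $C\cup\sigma$ and $C\cup\tau$ has at most $m+1$ edges. We claim that $d$ and the weights of the tame cycles generate $g\ZZ$.

A cycle having at most one state in common with each of $\sigma$ and $\tau$ is tame. Suppose that $C$ has at least two states in common with $\sigma$; the case of $\tau$ is dual. These states cut $C$ into paths whose interior states are not on $\sigma$. Close each path with an arc of $\sigma$. Each cycle so obtained is tame: its union with $\sigma$ has at most one more edge than it has states, and it is disjoint from $\tau$, which lies in another component. The arcs used, taken in reverse order, form a closed walk along $\sigma$. The weights of these tame cycles therefore add up to $w(C)$ modulo $a$, which proves the claim.

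Choose tame cycles satisfying \eqref{few}, and a walk $R$ from $x$ to $y$, of length $O(n\log n)$, which meets all of them. By \eqref{cong}, some sequence of the $C_i$, with repetitions allowed, has total weight $-w(\alpha R\gamma)$ modulo $d$. In a shortest such sequence the partial sums of the weights, including the empty one, are distinct modulo $d$. The sequence thus has at most $d-1$ terms, none of weight zero. Insert these cycles into $R$ and take the result as $\beta$. With sums running over the inserted cycles, we have
$$
D\leq\sum_{w(C)<0}|w(C)|+|R|+n,\qquad U\leq\sum_{w(C)>0}w(C)+|R|+n.
$$
Since $a,b>K$, Lemmas \ref{pumping} and \ref{minimal} give a Dyck walk $\alpha\sigma^k\beta\tau^l\gamma$ such that
$$
|\sigma^k\beta\tau^l|\leq\sum_{w(C)<0}\frac{a|C|+|w(C)|\,|\sigma|}{a}+\sum_{w(C)>0}\frac{b|C|+w(C)\,|\tau|}{b}+\frac{b|\sigma|+a|\tau|}{d}+O(n^{5/3}\log n).
$$
The right-hand side contains at most $d$ fractions, and each denominator is at least $d$. By \eqref{pair}, each numerator is at most $(m+1)^2/2$, because the inserted cycles are tame and $\sigma$ and $\tau$ are disjoint. The fractions therefore add up to at most $(m+1)^2/2$, and we conclude by \eqref{ends}.
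\end{proof}

\section{Proving Theorem \ref{main}}
\label{secend}

The lower bound is Lemma \ref{lower}, so it remains to prove \eqref{ub}. Consider a net with at most $n$ states and a shortest Dyck walk from $p$ to $q$. Deleting the states and edges which this walk does not use leaves $L$ unchanged and puts us in the setting of Section \ref{seccases}.

If there is no scheme, the bound is given by Proposition \ref{case0}. Otherwise, choose a minimal scheme. Proposition \ref{case1} gives the bound when $\min(a,b)\leq K$. When $a,b>K$, it is given by Proposition \ref{case2} or by Proposition \ref{case3}, according to whether or not $x$ and $y$ lie in the same component. \qed

\end{document}
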